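\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Absence of remainders: a short proof]{A short proof of the absence of remainders in the Wiener-Ikehara and Ingham-Karamata theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M45, 40E05, 44A10.}
\keywords{Tauberian remainders; Wiener-Ikehara theorem; Ingham-Karamata theorem; entire Laplace transforms}

\begin{abstract}
Broucke, Debruyne, and Vindas showed that an entire extension of the Laplace transform forces no rate of convergence in the Wiener-Ikehara theorem or in the Ingham-Karamata theorem. We give a short, self-contained proof of their result, based on an explicit series of cosines with Gaussian damping.
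\end{abstract}

\maketitle

\section{Introduction}

The theorems of Wiener-Ikehara and Ingham-Karamata recover the asymptotic behavior of a function from the boundary behavior of its Laplace transform. Their history and applications are described in Korevaar's book \cite{Korevaar}.

In its basic form, the Wiener-Ikehara theorem concerns a non-decreasing function $S$ on $[0,\infty)$ for which
\[
\mathcal{L}\{\mathrm{d}S;s\}=\int_{0}^{\infty}\e^{-sx}\dif S(x)
\]
converges when $\Re s>1$. If $\mathcal{L}\{\mathrm{d}S;s\}-1/(s-1)$ continues analytically across the line $\Re s=1$, then
\begin{equation}\label{eq: WI}
S(x)=\e^{x}+o(\e^{x}).
\end{equation}
The Ingham-Karamata theorem concerns a Lipschitz function $\tau$ on $[0,\infty)$. If
\[
\mathcal{L}\{\tau;s\}=\int_{0}^{\infty}\tau(x)\e^{-sx}\dif x
\]
continues analytically across the line $\Re s=0$, then
\begin{equation}\label{eq: IK}
\tau(x)=o(1).
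\end{equation}
Both conclusions can be quantified when one has bounds for the continuation; see \cite{CS,D-IK,D-WI}.

M\"uger \cite{Muger} conjectured that continuation to a larger half-plane would improve \eqref{eq: WI} even without such bounds. Debruyne and Vindas \cite{DV} refuted this by means of the open mapping theorem. Broucke, Debruyne, and Vindas \cite{BDV} then proved the following stronger result by an explicit construction. We write $f(x)=\Omega_{\pm}(g(x))$, for positive $g$, when $f(x)/g(x)$ has positive upper limit and negative lower limit as $x\to\infty$.

\begin{theorem}[{\cite[Theorem 1]{BDV}}]\label{th: main}
Suppose that $\rho(x)>0$ and $\rho(x)\to0$ as $x\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item One can find a non-decreasing function $S$ on $[0,\infty)$ such that $\mathcal{L}\{\mathrm{d}S;s\}$ converges for $\Re s>1$, the difference $\mathcal{L}\{\mathrm{d}S;s\}-1/(s-1)$ has an entire extension, and
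\[
S(x)=\e^{x}+\Omega_{\pm}(\rho(x)\e^{x}).
\]
\item One can find $\tau\in C^{\infty}(0,\infty)$ such that $\tau'$ is bounded, $\mathcal{L}\{\tau;s\}$ has an entire extension, and
\[
\tau(x)=\Omega_{\pm}(\rho(x)).
\]
\end{enumerate}
\end{theorem}

The examples in \cite{BDV} are integrals involving $\cos(xW(x))$, where $W$ is obtained from $\rho$ by regularization with the Poisson kernel. Their analysis requires bounds for all derivatives of $W$, a curved contour adapted to $W$, and asymptotic formulas for oscillatory integrals. Later, Callewaert, Neyt, and Vindas \cite{CNV} repaired a gap in \cite{DV} by proving a density theorem in a Fr\'echet space. Combining it with the open mapping theorem, they obtained non-constructively a variant of (ii) with $\tau'(x)=o(1)$ and $\limsup_{x\to\infty}|\tau(x)|/\rho(x)=\infty$.

The purpose of this note is to show that both results follow from a direct inspection of the series
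\begin{equation}\label{eq: tau}
\tau(x)=\sum_{n=1}^{\infty}2^{-n}\,\e^{-(x/a_{n})^{2}}\cos\bigl((2n+1)x\bigr).
\end{equation}
Its Laplace transform has an entire extension however large the widths $a_{n}$ are, so we are free to make the terms decay as slowly as we please. As the frequencies are odd, all terms have the same sign at each multiple of $\pi$, and the oscillation estimate can be read off from a single term. No regularization, asymptotic analysis, or functional analysis is needed.

Several ingredients come from the earlier papers. Slowly decaying functions modulated by a high frequency serve as test functions in \cite{DV,CNV}. Moving the contour off the real axis to turn oscillation into decay is the method of continuation in \cite{BDV}, and for a Gaussian (Lemma \ref{lem: one term} below) it is classical. The passage from (ii) to (i) is that of \cite[Corollary 1.3]{CNV}. The contribution here is the series \eqref{eq: tau}, which to our knowledge has not been used for this problem before.

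\section{Main construction}\label{sec: construction}

We need two lemmas. The first treats one term of \eqref{eq: tau}, and its point is that the bound does not depend on the width $a$.

\begin{lemma}\label{lem: one term}
Let $a,\lambda>0$ and $g(x)=\e^{-(x/a)^{2}}\cos(\lambda x)$. Then $\mathcal{L}\{g;s\}$ is entire, and
\[
|\mathcal{L}\{g;s\}|\leq1\qquad\text{whenever }|s|\leq\lambda/2-1.
\]
\end{lemma}

\begin{proof}
We have $\mathcal{L}\{g;s\}=\bigl(F(s)+\overline{F(\overline{s})}\bigr)/2$, where
\[
F(s)=\int_{0}^{\infty}\e^{-(z/a)^{2}+\I\lambda z-sz}\dif z.
\]
This integral converges locally uniformly in $s\in\C$, so $F$ is entire. For $z=r\e^{\I\theta}$ with $0\leq\theta\leq\pi/6$, we have $\Re (z^{2})\geq r^{2}/2$, and the modulus of the integrand is at most
\[
\exp\Bigl(-\frac{r^{2}}{2a^{2}}-\lambda r\sin\theta+|s|r\Bigr).
\]
The integrals over the arcs $|z|=r$ in this sector thus tend to $0$ as $r\to\infty$. By Cauchy's theorem we may integrate along the ray $\theta=\pi/6$ instead of $\theta=0$. For $|s|\leq\lambda/2-1$, this gives
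\[
|F(s)|\leq\int_{0}^{\infty}\e^{-(\lambda/2-|s|)r}\dif r\leq1.\qedhere
\]
\end{proof}

The second lemma sums the terms.

\begin{lemma}\label{lem: series}
For any numbers $a_{n}\geq1$, the series \eqref{eq: tau} defines a smooth function on $\R$. This function and each of its derivatives are bounded and tend to $0$ at infinity, and $\mathcal{L}\{\tau;s\}$ has an entire extension.
\end{lemma}

\begin{proof}
Write $\tau=\sum_{n}2^{-n}g_{n}$, with $g_{n}(x)=\e^{-(x/a_{n})^{2}}\cos((2n+1)x)$. Each derivative of $\e^{-x^{2}}$ is bounded and tends to $0$ at infinity. Since $a_{n}\geq1$, Leibniz's rule shows that $g_{n}^{(j)}$ tends to $0$ at infinity and that $|g_{n}^{(j)}|\leq C_{j}(2n+1)^{j}$, with $C_{j}$ independent of $n$. Hence $\sum_{n}2^{-n}g_{n}^{(j)}$ converges uniformly on $\R$ for every $j\geq0$, which proves the assertions about $\tau$ and its derivatives.

As $|g_{n}|\leq1$, we may integrate term by term when $\Re s>0$:
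\[
\mathcal{L}\{\tau;s\}=\sum_{n=1}^{\infty}2^{-n}\mathcal{L}\{g_{n};s\}.
\]
By Lemma \ref{lem: one term}, all terms on the right are entire, and on the disc $|s|\leq R$ the $n$-th term has modulus at most $2^{-n}$ once $n\geq R+1$. The series therefore converges uniformly on every disc, and its sum is the required entire extension.
\end{proof}

\section{The examples}\label{sec: examples}

Given $\rho$ as in Theorem \ref{th: main}, choose $1\leq a_{1}<a_{2}<\cdots$ tending to infinity such that
\begin{equation}\label{eq: widths}
\rho(x)\leq4^{-n}\qquad\text{for }x\geq a_{n},
\end{equation}
and define $\tau$ by \eqref{eq: tau}.

\begin{example}[Proof of Theorem \ref{th: main}(ii)]\label{ex: IK}
In view of Lemma \ref{lem: series}, only the oscillation of $\tau$ remains to be checked. Let $k$ be an integer with $k\pi\geq a_{1}$, and define $m$ by $a_{m}\leq k\pi<a_{m+1}$. Every cosine in \eqref{eq: tau} equals $(-1)^{k}$ at $x=k\pi$. Keeping only the term $n=m+1$ and then using \eqref{eq: widths}, we get
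\[
(-1)^{k}\tau(k\pi)=\sum_{n=1}^{\infty}2^{-n}\e^{-(k\pi/a_{n})^{2}}\geq\frac{2^{-m-1}}{\e}\geq\frac{2^{m-1}}{\e}\,\rho(k\pi).
\]
Since $m\to\infty$ as $k\to\infty$, it follows that
\begin{equation}\label{eq: oscillation}
\lim_{k\to\infty}\frac{(-1)^{k}\tau(k\pi)}{\rho(k\pi)}=+\infty.
\end{equation}
Taking $k$ even and $k$ odd yields $\tau(x)=\Omega_{\pm}(\rho(x))$.
\end{example}

\begin{example}[Proof of Theorem \ref{th: main}(i)]\label{ex: WI}
By Lemma \ref{lem: series}, there is $c>0$ with $c\,|\tau+\tau'|\leq1$. Put
\[
S(x)=\e^{x}\bigl(1+c\,\tau(x)\bigr),\qquad x\geq0.
\]
Example \ref{ex: IK} shows that $S(x)=\e^{x}+\Omega_{\pm}(\rho(x)\e^{x})$. The derivative $S'(x)=\e^{x}(1+c\,\tau(x)+c\,\tau'(x))$ lies between $0$ and $2\e^{x}$, so $S$ is non-decreasing and $\mathcal{L}\{\mathrm{d}S;s\}$ converges for $\Re s>1$. On this half-plane,
\[
\mathcal{L}\{\mathrm{d}S;s\}-\frac{1}{s-1}=c\,\mathcal{L}\{\tau+\tau';s-1\}=c\,s\,\mathcal{L}\{\tau;s-1\}-c\,\tau(0),
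\]
and the last expression has an entire extension by Lemma \ref{lem: series}.
\end{example}

\begin{remark}
We have proved somewhat more than Theorem \ref{th: main}. By Lemma \ref{lem: series} and \eqref{eq: oscillation}, every derivative of $\tau$ tends to $0$, while $\tau(x)/\rho(x)$ has upper limit $+\infty$ and lower limit $-\infty$. Thus \eqref{eq: tau} is also an explicit example for the variant in \cite[Theorem 1.2]{CNV} recalled in the Introduction.
\end{remark}

\end{document}
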